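\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[End point extremizers for the moment curve]{End point extremizers for convolution with the moment curve in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convolution with affine arc length measure on the moment curve in $\R^d$ maps $L^p$ to $L^q$ for exponents on a closed line segment. Biswas proved that extremizers exist in the interior of the segment, and that at its end points compactness can fail only if the operator has the same norm as a restricted X-ray transform. We prove that the two norms differ for every $d\geq 10^6$. In these dimensions extremizers therefore exist at both end points, and nonnegative extremizing sequences are precompact modulo symmetries. The proof uses entropy, and requires no knowledge of the extremizers of either operator.
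\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Once an operator is known to be bounded, one may ask whether its norm is attained, and whether functions that nearly attain it are close to functions that do. Often the only obstruction is a limiting operator into which the given one degenerates. The question then comes down to a strict inequality between two norms. This is the pattern in the work of Brezis and Nirenberg \cite{BN} on the Sobolev inequality, and in that of Christ and Shao \cite{CS} and Frank, Lieb and Sabin \cite{FLS} on the Stein--Tomas inequality.

We prove a strict inequality of this kind for the operator
$$
Tf(x)=\int_\R f\big(x+(t,t^2,\dots,t^d)\big)\,dt,\qquad x\in\R^d.
$$
Put $p_0=\frac{d+1}{2}$, $q_0=\frac{d(d+1)}{2(d-1)}$, $p_1=q_0'$, $q_1=p_0'$, and for $0\leq\theta\leq1$ let
$$
\Big(\frac1{p_\theta},\frac1{q_\theta}\Big)=(1-\theta)\Big(\frac1{p_0},\frac1{q_0}\Big)+\theta\Big(\frac1{p_1},\frac1{q_1}\Big).
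$$

\begin{theorem}[Littman \cite{Li}, Oberlin \cite{O}, Christ \cite{C1}, Stovall \cite{St}]
For $d\geq2$ and $0\leq\theta\leq1$, $T$ is bounded from $L^{p_\theta}(\R^d)$ to $L^{q_\theta}(\R^d)$.
\end{theorem}

\begin{definition}\textbf{Extremizer, extremizing sequence.}
An extremizer for $T:L^p\to L^q$ is a nonzero $f\in L^p$ with $\|Tf\|_q=\|T\|\,\|f\|_p$. A sequence $\{f_n\}$ is extremizing if $\|f_n\|_p=1$ and $\|Tf_n\|_q\to\|T\|$.
\end{definition}

\begin{definition}\textbf{Symmetry.}
An isometry $\phi^*$ of $L^p$ is a symmetry of $T:L^p\to L^q$ if $T\phi^*=\psi^*T$ for an isometry $\psi^*$ of $L^q$. A sequence $\{f_n\}$ converges modulo symmetries if $\{\phi_n^*f_n\}$ converges in $L^p$ for some symmetries $\phi_n^*$.
\end{definition}

Examples of symmetries are induced by translations, by the dilations $x\mapsto(rx_1,\dots,r^dx_d)$, and by the linear maps that shift the parameter of the curve; see \cite[Section 4]{B1}.

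At the end points the limiting operator is the restricted X-ray transform
$$
Xg(t,z)=\int_\R g\big(s,z+s(2t,3t^2,\dots,dt^{d-1})\big)\,ds,\qquad (t,z)\in\R\times\R^{d-1},
$$
which is bounded from $L^{p_1}$ to $L^{q_1}$ (see \cite{La,DS}). The adjoint of $T$ is conjugate to $T$ by $x\mapsto-x$, so we may write
$$
A_d=\|T\|_{L^{p_0}\to L^{q_0}}=\|T\|_{L^{p_1}\to L^{q_1}},\qquad B_d=\|X\|_{L^{p_1}\to L^{q_1}}.
$$
For $d=2$ a change of variables turns $T$ into $X$, and Christ proved that extremizers exist and found them \cite{C2,C3}. In higher dimensions the following is known.

\begin{theorem}[Biswas {\cite[Theorems 1.6 and 1.8, Lemmas 14.1 and 14.2]{B1}}]\label{known}
Let $d\geq3$.
\begin{itemize}
\item[(a)] If $0<\theta<1$, every nonnegative extremizing sequence for $T:L^{p_\theta}\to L^{q_\theta}$ has a subsequence converging modulo symmetries to an extremizer.
\item[(b)] One has $A_d\geq B_d$. If $\theta\in\{0,1\}$ and some nonnegative extremizing sequence for $T:L^{p_\theta}\to L^{q_\theta}$ has no such subsequence, then $A_d=B_d$.
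\end{itemize}
\end{theorem}

Biswas later showed that $X$ has extremizers \cite{B2}. This does not decide whether $A_d>B_d$, and to our knowledge the existence of end point extremizers for $T$ has been open in every dimension $d\geq3$. We settle it in all but finitely many dimensions.

\begin{theorem}\label{main}
Let $d\geq10^6$. For every $\theta\in[0,1]$, the end points included, $T:L^{p_\theta}\to L^{q_\theta}$ has an extremizer. Moreover, every nonnegative extremizing sequence has a subsequence converging modulo symmetries to an extremizer.
\end{theorem}

We obtain this by estimating the two norms separately. Define
$$
\kappa_d=\binom d2\log(2\pi)-\frac d2\log d .
$$

\begin{theorem}\label{norms}
For $d\geq10^6$,
\begin{align}
\log\Big(d!\,B_d^{\binom{d+1}2}\Big)&\leq\kappa_d+\tfrac32\sqrt d\,\log(ed),\label{upper}\\
\log\Big(d!\,A_d^{\binom{d+1}2}\Big)&\geq\kappa_d+0.074\,d^{2/3}(\log d)^{4/3}.\label{lower}
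\end{align}
\end{theorem}

\begin{corollary}\label{gap}
For $d\geq10^6$,
$$
A_d\geq B_d\exp\bigg(\frac1{100}\Big(\frac{\log d}{d}\Big)^{4/3}\bigg)>B_d .
$$
\end{corollary}

The threshold $10^6$ has not been optimized. We do not decide the end point problem for $3\leq d<10^6$.

\section{Outline of the proof}

We pass from norms to entropies, as Carlen and Cordero-Erausquin \cite{CC} did for Brascamp--Lieb inequalities. The norm of $X$ is then controlled by a functional $\Phi_d$ of a random point $y\in\R^d$ and a random direction $\omega$. The constant $\kappa_d$ is the value of $\Phi_d$ when $\omega$ is uniform and $y$ is a suitable Gaussian independent of $\omega$.

The difficulty in \eqref{upper} is that the law of $\omega$ may depend on $y$. We introduce a number $\iota$ that measures how much this law changes as $y$ moves along a line, and bound $\Phi_d$ in two ways. First we project along one random direction and apply the inequality in dimension $d-1$. This gains a multiple of $d^2\iota$. It is related to Christ's method of refinements \cite{C1}, in that the estimate comes from following successive random directions. Second, we sample many directions, sort them, and extract well spaced bases. This is nearly sharp when $\iota$ is small. Together the two bounds give \eqref{upper} by induction on $d$.

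For \eqref{lower} we add Gaussian noise $y$ to a random point $\gamma(\omega)$ of the curve. We need $\omega$ to be hard to recover from $y+\gamma(\omega)$. In the X-ray limit the curve is replaced by its tangent line, and only its speed matters. We choose the covariance of $y$ so that an arc of parameter length $2\delta$ has bounded diameter in the metric of the noise, although its nominal length is about $\sqrt{d\delta}$. This gains about $d\delta\log(d\delta)$. By Szeg\H{o}'s theorem the choice of covariance costs about $d^2\delta^4$. The two effects balance at $\delta\sim(\log d/d)^{1/3}$.

Theorem \ref{known} is used only in the last section.

\section{Notation}

From now on $p=p_0$ and $q=q_0$, so that
\begin{equation}\label{exponents}
\frac1p\binom{d+1}2=d,\qquad \frac1q\binom{d+1}2=d-1 .
\end{equation}
Logarithms are natural, and $I=(-\frac\pi2,\frac\pi2)$. If a random vector $Z$ has Lebesgue density $\rho$, its entropy is $H(Z)=H(\rho)=-\int\rho\log\rho$. An $\R^0$-valued vector has entropy $0$. The conditional entropy $H(Z\mid Z')$ is the average entropy of the conditional law of $Z$ given $Z'$. We use freely the chain rule, the change of variables formula, and the fact that conditioning does not increase entropy. Jensen's inequality gives, for $f\geq0$,
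\begin{equation}\label{gibbs}
\E\log f(Z)+\frac1rH(Z)\leq\log\|f\|_r .
\end{equation}

\section{An entropy functional}

Let $T_0$ and $X_0$ be defined like $T$ and $X$, with the curve replaced by $(t,t^2/2,\dots,t^d/d)$ and the vector $(2t,\dots,dt^{d-1})$ by $(t,\dots,t^{d-1})$. The change of variables $\operatorname{diag}(1,2,\dots,d)$ and \eqref{exponents} give
\begin{equation}\label{normalize}
\begin{split}
\mathbf A&:=\|T_0\|_{L^p\to L^q}^{\binom{d+1}2}=d!\,A_d^{\binom{d+1}2},\\
\mathbf B&:=\|X_0\|_{L^{q'}\to L^{p'}}^{\binom{d+1}2}=d!\,B_d^{\binom{d+1}2}.
\end{split}
\end{equation}

It is convenient to write $t=\tan\omega$ with $\omega\in I$. Define
$$
v_d(\omega)=\big(\cos^{d-k}\omega\,\sin^{k-1}\omega\big)_{k=1}^d,\qquad
P_\omega y=\big(y_{k+1}\cos\omega-y_k\sin\omega\big)_{k=1}^{d-1}.
$$
We use the same symbol $P_\omega:\R^d\to\R^{d-1}$ in every dimension. This map is surjective for every real $\omega$, and its kernel is spanned by $v_d(\omega)$. Direct calculation gives $P_\alpha P_\omega=P_\omega P_\alpha$ and
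\begin{gather}
P_\alpha v_d(\omega)=\sin(\omega-\alpha)\,v_{d-1}(\omega),\label{project}\\
\det\big(v_d(\omega_1),\dots,v_d(\omega_d)\big)=\prod_{i<j}\sin(\omega_j-\omega_i).\label{vdm}
\end{gather}
If $\xi$ is a linear functional with $\xi(v_d(\omega))=1$, then $y\mapsto(\xi(y),P_\omega y)$ has determinant $1$. Indeed, the determinant does not depend on the choice of $\xi$, and for $\xi(y)=y_1/\cos^{d-1}\omega$ the matrix is triangular. So for fixed $\omega$ and a random vector $y$ with a bounded, compactly supported density,
\begin{equation}\label{fiber}
H(y)-H(P_\omega y)=H\big(\xi(y)\mid P_\omega y\big).
\end{equation}

\begin{definition}\textbf{Admissible pair.}
A random pair $(y,\omega)\in\R^d\times I$ is admissible if it has a density $m(y)\rho_y(\omega)$, where $m$ is a bounded, compactly supported probability density and the conditional densities satisfy $c\leq\rho_y\leq 1/c$ for some $c>0$. For such a pair put
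\begin{gather*}
M=H(\omega\mid y),\qquad L=H(y\mid\omega)-H(P_\omega y\mid\omega),\\
\Phi_d(y,\omega)=\binom d2M+dL-H(y).
\end{gather*}
Let $\Gamma_d=\sup\Phi_d-\kappa_d$, the supremum being over all admissible pairs.
\end{definition}

The densities that arise from admissible pairs below are bounded and have bounded support, so all their entropies are finite.

\begin{lemma}\label{duality}
For $d\geq2$, $\log\mathbf B\leq\kappa_d+\Gamma_d$.
\end{lemma}

\begin{proof}
We have $\langle X_0g,F\rangle=\iint g(y)F(t,z)\,dy\,dt$, where $z_k=y_{k+1}-t^ky_1$. Also $P_\omega y=\cos\omega\,U_tz$, where $(U_tz)_k=z_k-tz_{k-1}$ and $z_0=0$. Define $f$ by $f(\omega,\cos\omega\,U_tz)=\sec^2\omega\,F(t,z)$. Since $\det U_t=1$ and $2p=d+1$, we have $\|f\|_p=\|F\|_p$. Hence $\|X_0\|$ is the best constant $K$ in
$$
Z:=\int_I\int_{\R^d}g(y)f(\omega,P_\omega y)\,dy\,d\omega\leq K\|g\|_{q'}\|f\|_p .
$$
It suffices to consider bounded nonnegative $f,g$ of bounded support, with $g\neq0$. By adding a small multiple of an indicator function to $f$, we may assume that $f(\omega,P_\omega y)$ is bounded below for $y$ in the support of $g$. The pair $(y,\omega)$ with density $g(y)f(\omega,P_\omega y)/Z$ is then admissible, and
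$$
\log Z=H(y,\omega)+\E\log g(y)+\E\log f(\omega,P_\omega y).
$$
By \eqref{gibbs},
$$
\log\frac{Z}{\|g\|_{q'}\|f\|_p}\leq H(y,\omega)-\frac1{q'}H(y)-\frac1pH(\omega,P_\omega y).
$$
Here $H(y,\omega)=H(y)+M$ and $H(\omega,P_\omega y)=H(y)+M-L$. By \eqref{exponents}, the right side equals $\Phi_d(y,\omega)/\binom{d+1}2$.
\end{proof}

\section{Two key lemmas}

The two lemmas of this section will give lower bounds for the determinant \eqref{vdm} at random angles. The first is a logarithmic form of an inequality conjectured by Tabachnikov \cite{Ta}, which follows from it by Jensen's inequality.

\begin{lemma}\label{chord}
Let $\tau:\R\to\R$ be increasing and bi-Lipschitz, with $\tau(u+\pi)=\tau(u)+\pi$. Then for $0<a<\pi$,
$$
\frac1\pi\int_0^\pi\log\sin\big(\tau(u+a)-\tau(u)\big)\,du\geq\log\sin a+\frac1\pi\int_0^\pi\log\tau'(u)\,du .
$$
\end{lemma}

\begin{proof}
By mollification and dominated convergence we may assume that $\tau$ is smooth. Put
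$$
F(a)=\frac1\pi\int_0^\pi\Big(\log\sin\big(\tau(u+a)-\tau(u)\big)-\log\tau'(u)\Big)\,du .
$$
Differentiate once, replace $u$ by $u-a$, and differentiate again. This gives
$$
-F''(a)=\frac1\pi\int_0^\pi\frac{\tau'(u)\,\tau'(u-a)}{\sin^2(\tau(u)-\tau(u-a))}\,du\geq e^{-2F(a)},
$$
the last step by Jensen's inequality. The function $R(a)=F(a)-\log\sin a$ tends to $0$ as $a\to0$ and as $a\to\pi$, and it satisfies
$$
R''(a)\leq\frac{1-e^{-2R(a)}}{\sin^2a}.
$$
At a negative minimum of $R$ the left side would be nonnegative and the right side negative. So $R\geq0$.
\end{proof}

Let $\rho$ be a probability density on $I$, bounded above and away from zero, and extended with period $\pi$. Let $\tau_\rho$ be the inverse of $\omega\mapsto\pi\int_0^\omega\rho$. It carries the uniform law on $\R/\pi\mathbb Z$ to $\rho$, and
\begin{equation}\label{quantile}
\frac1\pi\int_0^\pi\log\tau_\rho'=H(\rho)-\log\pi .
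\end{equation}
Averaging Lemma \ref{chord} over $a$ therefore yields
\begin{equation}\label{hls}
\iint\log|\sin(\omega-\omega')|\,\rho(\omega)\rho(\omega')\,d\omega\,d\omega'\geq H(\rho)-\log(2\pi).
\end{equation}
This is the logarithmic Hardy--Littlewood--Sobolev inequality on the circle \cite{Be,CL}.

\begin{lemma}\label{beta}
Let $a,b$ be positive integers, let $N=a+b$, and let $\beta$ have the $\mathrm{Beta}(a,b)$ distribution. Then
$$
\E\log\sin(\pi\beta)\geq\log\sin\frac{\pi a}N-\frac1{2a}-\frac1{2b}-\frac1{12a^2}-\frac1{12b^2}.
$$
\end{lemma}

\begin{proof}
For $0<x<1$,
$$
\frac{\pi^2}{\sin^2\pi x}=\sum_{n\in\mathbb Z}\frac1{(x-n)^2}\leq\frac1{x^2}+\frac1{(1-x)^2}+\frac{\pi^2}3 .
$$
Hence $\log\sin\pi x-\log x-\log(1-x)+\frac{\pi^2}6x^2$ is convex. Since $\E\beta=a/N$, Jensen's inequality gives
\begin{multline*}
\E\log\sin(\pi\beta)-\log\sin\frac{\pi a}N\\
\geq\Big(\E\log\beta-\log\frac aN\Big)+\Big(\E\log(1-\beta)-\log\frac bN\Big)-\frac{\pi^2}6\operatorname{Var}\beta .
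\end{multline*}
We have $\E\log\beta=\psi(a)-\psi(N)$, where $\psi$ is the digamma function, and
$$
\frac1{2n}\leq\log n-\psi(n)\leq\frac1{2n}+\frac1{12n^2}.
$$
So the first bracket is at least $\frac1{2N}-\frac1{2a}-\frac1{12a^2}$, and the second obeys the same bound with $b$ in place of $a$. Finally, $\operatorname{Var}\beta\leq\frac1{4N}$ and $\frac{\pi^2}{24N}\leq\frac1N$.
\end{proof}

\section{An upper bound for the X-ray transform}

Let $d\geq2$ and fix an admissible pair $(y,\omega)$. Let $\omega_1,\omega_2,\dots$ be conditionally independent given $y$, each with conditional density $\rho_y$. Put
$$
z_i=P_{\omega_i}y,\qquad \iota=H(\omega_2\mid\omega_1,z_1)-M .
$$
Since $M=H(\omega_2\mid\omega_1,y)$, we have
\begin{equation}\label{iota}
0\leq\iota\leq H(\omega)-M=H(y)-H(y\mid\omega).
\end{equation}

\begin{lemma}\label{reveal}
Let $\Omega=(\omega_1,\dots,\omega_N)$. For $1\leq i\leq N$,
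$$
H(y\mid\Omega)-H(z_i\mid\Omega)\geq L-(N-1)\iota .
$$
\end{lemma}

\begin{proof}
We may take $i=1$. The left side equals $H(y,\Omega)-H(z_1,\Omega)$. By conditional independence, $H(y,\Omega)=H(y,\omega_1)+(N-1)M$. By subadditivity, $H(z_1,\Omega)\leq H(z_1,\omega_1)+(N-1)(M+\iota)$. Now subtract.
\end{proof}

\subsection{Projection along one direction}

\begin{proposition}\label{step}
We have
$$
\Phi_d(y,\omega)\leq\sup\Phi_{d-1}+(d-1)\log(2\pi)-\frac{(d-2)(d-3)}2\,\iota .
$$
\end{proposition}

\begin{proof}
Let $\Omega=(\omega_1,\omega_2)$ and $z_{12}=P_{\omega_2}z_1=P_{\omega_1}z_2$. Conditionally on the value of $\omega_1$, the pair $(z_1,\omega_2)$ is admissible in dimension $d-1$, because the conditional density of $\omega_2$ given $z_1$ is an average of the $\rho_y$. Averaging its value of $\Phi_{d-1}$ over $\omega_1$, we get
\begin{equation}\label{induct}
\binom{d-1}2(M+\iota)+(d-1)L'-H(z_1\mid\omega_1)\leq\sup\Phi_{d-1},
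\end{equation}
where $L'=H(z_1\mid\Omega)-H(z_{12}\mid\Omega)$. By \eqref{iota},
\begin{equation}\label{third}
H(z_1\mid\omega_1)=H(y\mid\omega)-L\leq H(y)-\iota-L .
\end{equation}

To estimate $L'$, condition on a value of $\Omega$ with $\omega_1\neq\omega_2$. Choose a linear functional $\xi'$ with $\xi'(v_{d-1}(\omega_2))=1$. By \eqref{project}, the functional $\xi=\xi'\circ P_{\omega_1}/\sin(\omega_2-\omega_1)$ satisfies $\xi(v_d(\omega_2))=1$. Since $z_{12}$ is a function of $z_2$, two applications of \eqref{fiber} give, for the conditional laws,
\begin{align*}
H(z_1)-H(z_{12})&=H\big(\xi'(z_1)\mid z_{12}\big)\geq H\big(\xi'(z_1)\mid z_2\big)\\
&=H(y)-H(z_2)+\log|\sin(\omega_2-\omega_1)| .
\end{align*}
Now average over $\Omega$. Apply Lemma \ref{reveal} with $N=2$, and apply \eqref{hls} to each $\rho_y$. We obtain
\begin{equation}\label{second}
L'\geq L-\iota+M-\log(2\pi).
\end{equation}

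Insert \eqref{third} and \eqref{second} into \eqref{induct}. On the left, the coefficient of $M$ becomes $\binom{d-1}2+d-1=\binom d2$, and that of $L$ becomes $d$. The coefficient of $\iota$ becomes $\binom{d-1}2-(d-1)+1=\frac{(d-2)(d-3)}2$.
\end{proof}

We have $\Phi_1=H(y\mid\omega)-H(y)\leq0$. So Proposition \ref{step} gives $\sup\Phi_d\leq\binom d2\log(2\pi)$ by induction, that is,
\begin{equation}\label{crude}
\Gamma_d\leq\frac d2\log d .
\end{equation}
Since $d\log d-(d-1)\log(d-1)\leq\log(ed)$, it also gives
\begin{equation}\label{first}
\Phi_d(y,\omega)-\kappa_d\leq\Gamma_{d-1}+\frac12\log(ed)-\frac{(d-2)(d-3)}2\,\iota .
\end{equation}

\subsection{Sampling many directions}

\begin{proposition}\label{sample}
For every integer $k\geq1$,
$$
\Phi_d(y,\omega)-\kappa_d\leq kd^2\iota+\frac d{2k}\log(ed).
$$
\end{proposition}

\begin{proof}
Let $N=kd$ and $\Omega=(\omega_1,\dots,\omega_N)$. Almost surely the $\omega_i$ are distinct. Sort them, and divide the indices into $k$ classes $Q_1,\dots,Q_k$ according to the rank of $\omega_i$ modulo $k$. Each class has $d$ elements. Put
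$$
\Delta_r=\log\big|\det(v_d(\omega_i))_{i\in Q_r}\big| .
$$

Condition on the value of $\Omega$, and write $y=\sum_{i\in Q_r}s_iv_d(\omega_i)$. By the chain rule and \eqref{fiber}, the conditional laws satisfy Han's inequality
$$
H(y)-\Delta_r=H(s)\geq\sum_{i\in Q_r}H\big(s_i\mid(s_j)_{j\neq i}\big)=\sum_{i\in Q_r}\big(H(y)-H(z_i)\big).
$$
Average over $r$ and then over $\Omega$. By Lemma \ref{reveal},
\begin{equation}\label{han}
H(y)\geq H(y\mid\Omega)\geq d(L-N\iota)+\frac1k\sum_{r=1}^k\E\Delta_r .
\end{equation}

To bound the last term we condition on $y$ instead. Let $\tau=\tau_{\rho_y}$. Modulo $\pi$ we may write $\omega_i=\tau(u_i)$, with $u_1,\dots,u_N$ independent and uniform on $\R/\pi\mathbb Z$. The map $\tau$ preserves cyclic order. For $1\leq j\leq d-1$, let $\pi\beta_{ij}$ be the length of the arc from $u_i$ forward to the point $jk$ places after it. These $d-1$ points are exactly the other members of the class of $i$. So \eqref{vdm} gives
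$$
\sum_{r=1}^k\Delta_r=\frac12\sum_{i=1}^N\sum_{j=1}^{d-1}\log\sin\big(\tau(u_i+\pi\beta_{ij})-\tau(u_i)\big).
$$
Given $u_i$, the variable $\beta_{ij}$ is the $jk$-th order statistic of $N-1$ independent uniform points in $(0,1)$. It is therefore independent of $u_i$ and has the $\mathrm{Beta}(jk,(d-j)k)$ distribution. Apply Lemma \ref{chord} and \eqref{quantile} to the average over $u_i$, and then average over $y$. We find
$$
\frac1k\sum_r\E\Delta_r\geq\binom d2(M-\log\pi)+\frac d2\sum_{j=1}^{d-1}\E\log\sin(\pi\beta_{1j}).
$$
Next use Lemma \ref{beta}, the identity $\prod_{j=1}^{d-1}\sin(\pi j/d)=d\,2^{1-d}$, and
$$
\sum_{j=1}^{d-1}\Big(\frac1j+\frac1{6kj^2}\Big)\leq\log d+0.578+\frac{\pi^2}{36}\leq\log(ed).
$$
The result is
$$
\frac1k\sum_r\E\Delta_r\geq\binom d2M-\kappa_d-\frac d{2k}\log(ed).
$$
Together with \eqref{han}, this proves the proposition.
\end{proof}

\subsection{Proof of \eqref{upper}}

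Let $d\geq1000$ and let $(y,\omega)$ be admissible. If $(d-2)(d-3)\iota\geq\log(ed)$, then $\Phi_d(y,\omega)-\kappa_d\leq\Gamma_{d-1}$ by \eqref{first}. Otherwise $d^2\iota\leq1.01\log(ed)$. In that case apply Proposition \ref{sample} with $k=\lceil\sqrt{d/2}\,\rceil\leq1.05\sqrt{d/2}$ to get
$$
\Phi_d(y,\omega)-\kappa_d\leq(1.01\cdot1.05+1)\sqrt{d/2}\,\log(ed)\leq\tfrac32\sqrt d\log(ed).
$$
Thus
$$
\Gamma_d\leq\max\big\{\Gamma_{d-1},\ \tfrac32\sqrt d\log(ed)\big\}\qquad(d\geq1000).
$$
By \eqref{crude}, $\Gamma_{999}\leq3500$. Induction now gives $\Gamma_d\leq\max\{3500,\frac32\sqrt d\log(ed)\}$ for $d\geq1000$, and the second entry is the larger when $d\geq10^6$. Lemma \ref{duality} and \eqref{normalize} complete the proof. \qed

\section{A lower bound for the convolution operator}

Write $v=v_d$, and parametrize the curve defining $T_0$ by
$$
\gamma(\omega)=\Big(\frac{\tan^k\omega}k\Big)_{k=1}^d,\qquad\text{so that}\quad\gamma(0)=0,\quad\gamma'(\omega)=\sec^{d+1}\omega\ v(\omega).
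$$
In this section $\omega$ is uniform on $I$, $y$ is an independent centered Gaussian vector with positive definite covariance $C$, and
$$
x=y+\gamma(\omega).
$$
The density of $x$ is bounded and $\E\log(1+|x|)<\infty$, so $H(x)$ is finite. We write $|z|_C^2=\langle z,C^{-1}z\rangle$.

\begin{lemma}\label{test}
We have
$$
\log\mathbf A\geq\binom{d+1}2\log(4\pi)-d\log\pi+d\,H(\omega\mid x)-H(y).
$$
\end{lemma}

\begin{proof}
Let $m$ and $\mu$ be the densities of $y$ and $x$. The variable $t=\tan\omega$ has the Cauchy density $c$, whose entropy is $\log(4\pi)$. The functions $\mu^{1/p}$ and $m^{1/q'}$ have norm one in $L^p$ and $L^{q'}$. By Jensen's inequality,
\begin{align*}
\log\|T_0\|&\geq\log\langle T_0\mu^{1/p},m^{1/q'}\rangle=\log\E\Big[\frac{\mu(x)^{1/p}}{m(y)^{1/q}\,c(t)}\Big]\\
&\geq\log(4\pi)-\frac{H(x)}p+\frac{H(y)}q .
\end{align*}
Now use \eqref{exponents} and the identity $H(x)=H(y)+\log\pi-H(\omega\mid x)$.
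\end{proof}

\subsection{Choice of the covariance}

Fix $\delta$ with
\begin{equation}\label{delta}
0<\delta\leq\frac1{50},\qquad d\delta\geq10^4,\qquad d\delta^2\geq1 .
\end{equation}
These conditions imply that $b:=(d+1)\tan\delta/\delta\leq1.001\,d$. Define
\begin{gather*}
S_0=\sqrt{d/\delta},\qquad S(\omega)=S_0\max\Big\{1,\Big(\frac{\cos\delta}{\cos\omega}\Big)^{d+1}\Big\},\\
W(\omega)=\frac d\pi\,\frac{\sec^{2d+2}\omega}{S(\omega)^2}=\frac\delta\pi\min\{\sec\omega,\sec\delta\}^{2d+2},
\end{gather*}
and take
$$
C=\int_Iv(\omega)v(\omega)^{T}\,W(\omega)\,d\omega .
$$

\begin{lemma}\label{geometry}
With this covariance,
$$
\int_I\frac{|\gamma'(\omega)|_C^2}{S(\omega)^2}\,d\omega=\pi,\qquad\text{and}\qquad|\gamma(\omega)|_C^2\leq\frac{\pi|\omega|}\delta\quad\text{for }|\omega|\leq\delta .
$$
\end{lemma}

\begin{proof}
The integral equals $\frac\pi d\int_I|v|_C^2W=\frac\pi d\operatorname{tr}(C^{-1}C)=\pi$. For $|\omega|\leq\delta$ and $\xi\in\R^d$, the Cauchy--Schwarz inequality gives
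$$
\langle\xi,\gamma(\omega)\rangle^2\leq\bigg|\int_0^\omega\frac{\sec^{2d+2}\alpha}{W(\alpha)}\,d\alpha\bigg|\int_I\langle\xi,v\rangle^2W=\frac{\pi|\omega|}\delta\langle\xi,C\xi\rangle .
$$
Take $\xi=C^{-1}\gamma(\omega)$.
\end{proof}

We need the following form of Szeg\H{o}'s theorem. Let $\phi$ be real, Lipschitz and $\pi$-periodic, and put
$$
c_k=\frac1\pi\int_I\phi\,e^{-2ik\omega}d\omega,\qquad D_n=\det\Big(\frac1\pi\int_Ie^{\phi}e^{-2i(j-k)\omega}d\omega\Big)_{j,k=1}^n .
$$
Then
\begin{equation}\label{szego}
\log D_n\leq nc_0+\sum_{k\geq1}k|c_k|^2 .
\end{equation}
Indeed, $\log D_n-nc_0$ is nondecreasing in $n$, and by the strong Szeg\H{o} theorem its limit is the sum on the right; see \cite[Chapter 6]{Si}.

\begin{lemma}\label{noise}
We have
$$
H(y)\leq\frac d2\log(2\pi ed)-d\,\E\log S(\omega)+\Big(d(d+1)-\binom d2\Big)\log2+0.068\,d^2\delta^4 .
$$
\end{lemma}

\begin{proof}
We have $H(y)=\frac d2\log(2\pi e)+\frac12\log\det C$. Let $\phi=\log W$. By Andr\'eief's identity, \eqref{vdm}, and Heine's formula for $D_d$,
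$$
\det C=\frac1{d!}\int_{I^d}\prod_{i<j}\sin^2(\omega_j-\omega_i)\prod_iW(\omega_i)\,d\omega_i=4^{-\binom d2}\pi^dD_d .
$$
Since $\E\log\sec\omega=\log2$,
$$
c_0=\log(d/\pi)+2(d+1)\log2-2\,\E\log S(\omega).
$$
In view of \eqref{szego}, it remains to show that $\frac12\sum_{k\geq1}k|c_k|^2\leq0.068\,d^2\delta^4$.

The function $\phi_0=\max\phi-\phi$ vanishes outside $[-\delta,\delta]$. On that interval $|\phi_0'|=2(d+1)|\tan\omega|\leq2b|\omega|$, and hence $0\leq\phi_0\leq b(\delta^2-\omega^2)$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\frac12\sum_{k\geq1}k|c_k|^2\leq\frac{\|\phi_0\|_{L^2(I)}\|\phi_0'\|_{L^2(I)}}{8\pi}\leq\frac1{8\pi}\sqrt{\frac{16}{15}\cdot\frac83}\ b^2\delta^4\leq0.068\,d^2\delta^4 .\qedhere
$$
\end{proof}

\subsection{The gain from a short arc}

We use Stam's inequality \cite{Sm}. It says that a probability density $r$ on $\R$ with locally Lipschitz square root satisfies
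\begin{equation}\label{stam}
H(r)\geq\frac12\log\frac{2\pi e}{\int_{\{r>0\}}(r')^2/r}.
\end{equation}
Its application to a conditional density below is Efroimovich's inequality; see \cite{ALPC}.

\begin{lemma}\label{gain}
We have
$$
H(\omega\mid x)\geq\frac12\log(2\pi e)-\E\log S(\omega)+0.315\,\delta\big(\log(d\delta)-4.2\big).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be the even continuous function that is $0$ for $|\omega|\leq0.99\delta$, is $1$ for $|\omega|\geq\delta$, and is linear in $|\omega|$ in between. Let $J\in\{0,1\}$ be a random label with $\mathbb P(J=1\mid\omega,y)=\chi(\omega)^2$. Given $J$, the vector $y$ keeps its law and is still independent of $\omega$. Put $\lambda_j=\mathbb P(J=j)$, so that $\lambda_0\geq1.98\,\delta/\pi$. Let $H_j$ and $\E_j$ denote entropy and expectation given $J=j$. Then
\begin{equation}\label{split}
H(\omega\mid x)\geq\lambda_0H_0(\omega\mid x)+\lambda_1H_1(\omega\mid x).
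\end{equation}

\emph{The case $J=0$.} The density of $\omega$ is even, nonincreasing in $|\omega|$, supported in $[-\delta,\delta]$, and at most $1/(1.98\,\delta)$. So $H_0(\omega)\geq\log(1.98\,\delta)$ and $\E_0|\omega|\leq\delta/2$. With $m$ the density of $y$, Lemma \ref{geometry} gives
$$
H_0(x)\leq-\E_0\log m(x)=H(y)+\tfrac12\E_0|\gamma(\omega)|_C^2\leq H(y)+\frac\pi4 .
$$
Hence
$$
H_0(\omega\mid x)=H_0(\omega)+H(y)-H_0(x)\geq\log(1.98\,\delta)-\frac\pi4 .
$$
Now $\log\delta=\frac12\log(d\delta)-\log S_0$, and $S=S_0$ on $[-\delta,\delta]$. Also $\log(2\pi e)+\frac\pi2-2\log1.98<3.1$. Therefore
\begin{equation}\label{inner}
H_0(\omega\mid x)\geq\frac12\log(2\pi e)-\E_0\log S+\frac12\big(\log(d\delta)-3.1\big).
\end{equation}

\emph{The case $J=1$.} The change of variable $u=\int_0^\omega S$ maps $I$ onto $\R$, and
$$
H_1(\omega\mid x)=H_1(u\mid x)-\E_1\log S .
$$
As a function of $u$, the conditional density $r(u\mid x)$ is proportional to
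$$
\frac{\chi(\omega)^2}{S(\omega)}\exp\big(-\tfrac12|x-\gamma(\omega)|_C^2\big).
$$
Thus, almost everywhere on $\{\chi>0\}$,
$$
\partial_u\log r(u\mid x)=\frac1S\Big(\frac{2\chi'}\chi-\frac{S'}S+\langle C^{-1}y,\gamma'\rangle\Big).
$$
Given $\omega$, the last term in the bracket has mean $0$ and variance $|\gamma'|_C^2$. Moreover $\chi'S'=0$ almost everywhere. By Lemma \ref{geometry},
$$
\E_1\big(\partial_u\log r(u\mid x)\big)^2\leq\frac{1+\eta}{\lambda_1},\qquad\text{where}\quad\pi\eta=\int_I\frac{4(\chi')^2}{S_0^2}+2\int_\delta^{\pi/2}\Big(\frac{S'}{S^2}\Big)^2 .
$$
The first integral equals $800/d$. On $(\delta,\pi/2)$ the function $S'/S^2$ is a positive multiple of $\sin\omega\cos^d\omega$, which is decreasing there because $d\tan^2\delta\geq1$. It is therefore at most $(d+1)\tan\delta/S_0$, and its integral is $1/S_0$. By \eqref{delta},
$$
\pi\eta\leq\frac{800}d+\frac{2b\delta^2}{d}\leq0.121\,\delta,\qquad\text{so}\quad\eta\leq0.1\,\lambda_0 .
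$$
Apply \eqref{stam} for each $x$, and then Jensen's inequality in $x$. We get
\begin{equation}\label{outer}
H_1(\omega\mid x)\geq\frac12\log(2\pi e)-\E_1\log S-\frac12\log\frac{1+\eta}{\lambda_1}.
\end{equation}

Finally, $\lambda_1\log\frac{1+\eta}{\lambda_1}\leq1+\eta-\lambda_1\leq1.1\,\lambda_0$. So \eqref{split}, \eqref{inner} and \eqref{outer} give
$$
H(\omega\mid x)\geq\frac12\log(2\pi e)-\E\log S+\frac{\lambda_0}2\big(\log(d\delta)-4.2\big).
$$
Since $\lambda_0/2\geq0.315\,\delta$ and $\log(d\delta)>4.2$, the lemma follows.
\end{proof}

\subsection{Proof of \eqref{lower}}

Insert Lemmas \ref{noise} and \ref{gain} into Lemma \ref{test}. The terms containing $\E\log S$ and $\log(2\pi e)$ cancel. The remaining terms that do not involve $\delta$ add up to
$$
\binom{d+1}2\log(4\pi)-d\log\pi-\frac d2\log d-\Big(d(d+1)-\binom d2\Big)\log2=\kappa_d .
$$
Hence, for every $\delta$ satisfying \eqref{delta},
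$$
\log\mathbf A\geq\kappa_d+0.315\,d\delta\big(\log(d\delta)-4.2\big)-0.068\,d^2\delta^4 .
$$

Let $d\geq10^6$, so that $\log d\geq13.8$, and choose
$$
\delta=\Big(\frac{\log d}{2d}\Big)^{1/3}.
$$
At $d=10^6$ we have $0.019<\delta<0.02$. As $d$ grows, $\delta$ decreases while $d\delta$ and $d\delta^2$ increase. So \eqref{delta} holds. Also $d\delta^3=\frac12\log d$ and $\log(d\delta)\geq\frac23\log d+0.64$. Therefore
\begin{align*}
\log\mathbf A-\kappa_d&\geq d\delta\,(0.176\log d-1.122)\\
&\geq0.094\,d\delta\log d\geq0.074\,d^{2/3}(\log d)^{4/3}.
\end{align*}
By \eqref{normalize}, this is \eqref{lower}. The proof of Theorem \ref{norms} is complete. \qed

\section{Extremizers at the end points}

\begin{proof}[Proof of Corollary \ref{gap}]
For $d\geq10^6$,
$$
\frac{\frac32\sqrt d\log(ed)}{d^{2/3}(\log d)^{4/3}}=\frac{\frac32(1+1/\log d)}{d^{1/6}(\log d)^{1/3}}\leq\frac{1.61}{23.9}<0.068 .
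$$
Subtracting \eqref{upper} from \eqref{lower} gives
$$
\log\frac{A_d}{B_d}\geq\frac{2\cdot0.006}{d(d+1)}\,d^{2/3}(\log d)^{4/3}\geq\frac1{100}\Big(\frac{\log d}d\Big)^{4/3}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\theta<1$ the compactness statement is Theorem \ref{known}(a). Let $\theta\in\{0,1\}$. By Corollary \ref{gap}, $A_d\neq B_d$. So by Theorem \ref{known}(b), every nonnegative extremizing sequence has a subsequence converging modulo symmetries to an extremizer. Since $|Tf|\leq T|f|$, nonnegative extremizing sequences exist for every $\theta$, and hence so do extremizers.
\end{proof}

\end{document}
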